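\documentclass[10pt]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\ff{{\mathbb F}}
\newcommand\pp{{\mathbb P}}
\newcommand\cC{{\mathcal C}}

\begin{document}
\sloppy

\title{Locally recoverable codes on curves\\ without a primitive element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a locally recoverable (LRC) code, an erased symbol can be computed from at
most $r$ others. Barg, Tamo and Vl\u{a}du\c{t} obtain such codes from a
covering of curves together with a function that separates the points of each
fiber. We give a construction that needs only the covering: take the Goppa code
of a pulled-back divisor and require the symbols in each fiber to sum to zero.
The analysis is a count of parity checks. The guaranteed tradeoff between
dimension and distance is never worse than the original one, and on the
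Garcia-Stichtenoth tower it gives
$R\ge\frac r{r+1}(1-\delta-\frac1{\sqrt q-1})$. The simplification comes from
changing the code. For the original evaluation code we include a complete
proof, but it is not essentially simpler than the known one.
\end{abstract}

\section{Introduction: LRC Codes}
A distributed storage system should be able to rebuild a lost node from a few
surviving ones. Accordingly, a code $\cC\subset\ff_q^n$ has {\em locality} $r$
if each coordinate is determined, for all codewords, by a fixed set of at most
$r$ other coordinates. A linear code of length $n$, dimension $k\ge1$ and
locality $r$ is called an $(n,k,r)$ LRC code. By \cite{GHSY}, its distance $d$
satisfies
\begin{equation}\label{eq:sing}
  d+\frac{r+1}{r}\,k\le n+2 .
\end{equation}

Tamo and Barg \cite{TB} attained \eqref{eq:sing} with subcodes of Reed-Solomon
codes. Barg, Tamo and Vl\u{a}du\c{t} \cite{BTV15,BTV17} carried the construction
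over to a covering of curves $g:X\to Y$ of degree $r+1$. Their main theorem,
restated below as Theorem~\ref{thm:BTV}, involves a primitive element $x$ of
the extension of function fields. In each application one has to find $x$, check
that it is regular and injective on the chosen fibers, and compute its degree
$h$. The term $(r-1)h$ is then subtracted from the distance estimate. The
treatments in \cite{LMX,CR} follow the same plan, and \cite{BHHMV} replaces the
powers of $x$ by $r$ functions subject to a determinant condition on each fiber.

In this paper we remove the auxiliary functions and the three steps that come
with them. In Theorem~\ref{thm:main}, locality holds by definition and the
distance is inherited from a classical Goppa code. What remains is one
observation: the checks of that code which come from $Y$ are consequences of
the local checks. The outcome is
\begin{equation}\label{eq:goppa}
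  d+\frac{r+1}{r}\,k\ge n+1-g_X,
\end{equation}
where $g_X$ is the genus of $X$. This is Goppa's inequality with $k$ weighted
as in \eqref{eq:sing}.

Several ingredients are borrowed. Adding disjoint parity checks to a given
code, at the price of one dimension each, appears in \cite{CM}; see also
\cite[Lemma~1.4]{LMX}. An overlap between local and global checks underlies the
cyclic LRC codes of \cite{TBGC}, which are the genus-zero prototype of our
codes. Repair by a single addition on certain curves was studied in \cite{MT}.
Quotient curves are used in \cite{BTV17,BHHMV,LMX}, and the Hurwitz formula is
used to eliminate the genus of $Y$ in \cite{LMX}. We are not aware of an
earlier source for Theorem~\ref{thm:main} or Proposition~\ref{prop:asym}.

The result falls short of a simpler proof of Theorem~\ref{thm:BTV} as literally
stated. That theorem concerns a particular evaluation code, and our codes are
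in general different. For the evaluation code we can offer only a small variant
of the known argument. Proposition~\ref{prop:comp} shows that the new codes meet
both of its designed parameters, apart from a narrow range in which they trade
$\epsilon\le r/2$ dimensions for $2\epsilon$ units of distance.

\section{The construction of \cite{BTV15}}\label{sec:BTV}
Throughout, $g:X\to Y$ is a separable map of degree $r+1\ge2$ between smooth
projective absolutely irreducible curves over $\ff_q$, of genera $g_X$ and
$g_Y$. Functions on $Y$ are viewed as functions on $X$. We fix a nonempty set
$S=\{P_1,\dots,P_s\}\subset Y(\ff_q)$ such that each fiber $A_j=g^{-1}(P_j)$
consists of $r+1$ rational points. Put $A=\bigcup_jA_j$ and $n=|A|=(r+1)s$.

We use three textbook facts \cite[Ch.~1 and 3]{St}.
\begin{itemize}
\item A nonzero function in $L(G)$ has at most $\deg G$ zeros outside the
support of $G$.
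\item $\deg g^\ast D=(r+1)\deg D$ for every divisor $D$ on $Y$.
\item (Riemann-Roch) On a curve of genus $\gamma$ one has
$\dim L(G)\ge\deg G+1-\gamma$, with equality if $\deg G\ge2\gamma-1$.
\end{itemize}

Let $D$ be a positive divisor of degree $t$ on $Y$ whose support avoids $S$
(this degree is written $t\ell$ in \cite{BTV15}). Let $x\in\ff_q(X)$ be a
function of degree $h$ that is regular on $A$ and injective on each $A_j$. The
hypotheses of \cite{BTV15} imply these conditions. Injectivity is assumed
there, and regularity holds because $x$ is a root of a monic polynomial whose
coefficients are regular on $S$. The code $\cC(D,g)$ consists of the vectors
$(F(P))_{P\in A}$ with
\[
  F=a_0+a_1x+\dots+a_{r-1}x^{r-1},\qquad a_i\in L(D).
\]
Its designed parameters are
\[
  k_0=r(t-g_Y+1),\qquad d_0=n-(r+1)t-(r-1)h .
\]

\begin{theorem}[{\cite[Thm.~III.1]{BTV15}}]\label{thm:BTV}
If $d_0\ge1$, then $\cC(D,g)$ is an $(n,k,r)$ LRC code with
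$k=r\dim L(D)\ge k_0$ and $d\ge d_0$. An erased symbol is recovered by
polynomial interpolation within its fiber.
\end{theorem}
\begin{IEEEproof}
On $A_j$ the function $F$ agrees with $p_j(x)$, where
$p_j(T)=\sum_ia_i(P_j)T^i$ has degree less than $r$. Any $r$ symbols of the
fiber determine $p_j$, and with it the last symbol.

Suppose that some $a_i\ne0$. Since $d_0\ge1$ forces $t<s$, we have
$a_i(P_j)\ne0$ for some $j$. Then $p_j\ne0$, so $F\ne0$. Every term of $F$, and
hence $F$ itself, lies in $L(g^\ast D+(r-1)(x)_\infty)$. This divisor avoids $A$
and has degree $n-d_0$, so the codeword of $F$ has weight at least $d_0$. In
particular, the encoding map is injective on $L(D)^r$, and Riemann-Roch gives
$k\ge k_0$.
\end{IEEEproof}

This is the argument of \cite{BTV15}, with the common pole divisor made explicit
as in \cite{BHHMV,CR}. The only change is that $F\ne0$ is read off from a fiber,
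so $x$ need not be assumed primitive.

\section{Algebraic geometric LRC codes from parity checks}
We begin with a case in genus zero.

{\em Example 1:} Over $\ff_{13}$, the map $z\mapsto z^3$ has the fibers
$\{1,3,9\}$, $\{2,5,6\}$ and $\{4,10,12\}$. On these nine points the checks
$1,z,z^2,z^3$ define a code of distance $5$. Requiring a zero sum on each fiber
adds three checks and gives locality $2$. But $1$ and $z^3$ are constant on the
fibers, so their checks have become redundant. Five checks remain, and we get a
$(9,4,2)$ code of distance $5$, as in \cite{TB}.

In general, let $E$ be a divisor of degree $\tau$ on $Y$ whose support avoids
$S$. One exists for every integer $\tau$, since weak approximation moves
$\tau P_1$ away from $S$ within its divisor class. Let $\cC_E$ be the set of all
$c\in\ff_q^A$ such that
\begin{align}
  \sum_{P\in A_j}c_P&=0, && j=1,\dots,s,\label{eq:local}\\
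  \sum_{P\in A}c_PF(P)&=0, && F\in L(g^\ast E).\label{eq:global}
\end{align}

\begin{theorem}\label{thm:main}
Suppose that $d^\ast:=(r+1)\tau-2g_X+2\ge1$. Then $\cC_E$ is a linear code of
length $n$ and locality $r$ with
\begin{equation}\label{eq:par}
  k\ge r(s-\tau)+g_X-g_Y,\qquad d\ge d^\ast .
\end{equation}
An erased symbol is minus the sum of the other symbols in its fiber.
\end{theorem}
\begin{IEEEproof}
Locality is \eqref{eq:local}. The functions in the subspace
$L(E)\subset L(g^\ast E)$ are constant on the fibers, so for them
\eqref{eq:global} follows from \eqref{eq:local}. Since
$\deg g^\ast E\ge2g_X-1$, Riemann-Roch gives
\begin{align*}
  n-k&\le s+\dim L(g^\ast E)-\dim L(E)\\
     &\le s+r\tau-g_X+g_Y ,
\end{align*}
which is the bound on $k$.

The bound on $d$ is Goppa's, and we recall its proof. Suppose that $c\in\cC_E$
has support $T$ with $0<|T|<d^\ast$, and let $P\in T$. The divisor
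$G=g^\ast E-\sum_{Q\in T}Q$ has degree at least $2g_X-1$, so there is a function
$F\in L(G+P)\setminus L(G)$. It vanishes on $T\setminus\{P\}$ but not at $P$,
contradicting \eqref{eq:global}.
\end{IEEEproof}

The genus of $Y$ need not be known. The Hurwitz formula
\cite[Thm.~3.4.13]{St} implies $(r+1)(g_Y-1)\le g_X-1$, that is,
$\frac{r+1}r(g_X-g_Y)\ge g_X-1$. Together with \eqref{eq:par} this gives
\begin{equation}\label{eq:line}
  d^\ast+\frac{r+1}{r}\,k\ge n+1-g_X ,
\end{equation}
and \eqref{eq:goppa} follows.

We now compare the two constructions. The comparison is not needed for the
applications. It uses Castelnuovo's inequality \cite[Thm.~3.11.3]{St}: if
$\ff_q(X)=\ff_q(Y)(x)$, as is assumed in \cite{BTV15}, and $\deg x=h$, then
\[
  \epsilon:=(r+1)g_Y+r(h-1)-g_X\ge0 .
\]

\begin{proposition}\label{prop:comp}
In the setting of Theorem~\ref{thm:BTV}, with $x$ primitive, one of the codes
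$\cC_E$ has $k\ge k_0-\epsilon$ and $d\ge d_0+2\epsilon$. If $\epsilon=0$ or
$\epsilon>r/2$, then one of them has $k\ge k_0$ and $d\ge d_0$.
\end{proposition}
\begin{IEEEproof}
For $\tau=s-t+h+2g_Y-2-u$, the bounds \eqref{eq:par} read
\[
  k\ge k_0-\epsilon+ru,\qquad d\ge d^\ast=d_0+2\epsilon-(r+1)u .
\]
The first claim is the case $u=0$. For the second, take
$u=\lceil\epsilon/r\rceil$. We need $2\epsilon\ge(r+1)u$. For $u\le1$ this holds
by hypothesis, and for $u\ge2$ we have $2\epsilon\ge2r(u-1)+2\ge(r+1)u$.
\end{IEEEproof}

Since $(r+1)/r\le2$, the first claim shows that the guaranteed gap to
\eqref{eq:sing} is never larger than in Theorem~\ref{thm:BTV}.

\section{Some code families}
In this section $q=q_0^2$, where $q_0$ is a prime power.

\subsection{LRC codes from Hermitian curves}
The curve $x^{q_0}+x=y^{q_0+1}$ has genus $q_0(q_0-1)/2$. The map $y$ to $\pp^1$
has degree $q_0$ and $q$ completely split fibers. The map $x$ has degree $q_0+1$
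and $q-q_0$ such fibers. Substituting in \eqref{eq:par} with $g_Y=0$, we get the
following statement.

\begin{proposition}
The codes of Theorem~\ref{thm:main} on the Hermitian curve satisfy
$d+\frac{r+1}rk\ge n+2-\Delta$, where
\begin{align*}
 \Delta&=q_0(q_0-2)/2 &&\text{for } n=q_0^3,\ r=q_0-1,\\
 \Delta&=(q_0-1)^2/2 &&\text{for } n=q_0^3-q_0,\ r=q_0 .
\end{align*}
\end{proposition}

Both values of $\Delta$ are half of those in \cite{BTV15}. On these curves one
can also gain by enlarging the space of evaluated polynomials, as in \cite{MT},
and we do not claim that these parameters are new.

{\em Example 2:} For $q=9$, $r=2$ and $\tau=7$ we get length $27$, dimension at
least $7$ and distance at least $17$. The code of \cite[Example~2]{BTV15} with
this designed distance has dimension $6$.

\subsection{Codes from Garcia-Stichtenoth curves}
Let $X_1=\pp^1$ with coordinate $x_1$. For $l\ge2$ let
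$\ff_q(X_l)=\ff_q(X_{l-1})(z_l)$, where
\[
  z_l^{q_0}+z_l=x_{l-1}^{q_0+1},\qquad x_l=z_l/x_{l-1}.
\]
We use the following facts from \cite{GS}, which are also used in
\cite{BTV15}. The curves $X_l$ are absolutely irreducible, and each step of the
tower has degree $q_0$. The set $A$ of points of $X_l$ with $x_1\in\ff_q^\ast$
consists of $n_l=q_0^{l-1}(q-1)$ rational points. The genus of $X_l$ is at most
$n_l/(q_0-1)$.

\begin{proposition}\label{prop:GS}
Let $r+1\ge2$ divide $q_0$ or $q-1$. For all integers $l\ge2$ and $w\ge1$ there
is a linear code of length $n_l$ and locality $r$ with $d\ge w$ and
\[
  k\ge\frac r{r+1}\Big(n_l-w-\frac{n_l}{q_0-1}-r+1\Big).
\]
\end{proposition}
\begin{IEEEproof}
It suffices to find a group $\Gamma$ of $r+1$ automorphisms of $X_l$ over
$\ff_q$ that acts freely on $A$. Indeed, $A$ is then a union of split fibers of
$X_l\to X_l/\Gamma$. We choose $\tau$ so that $w\le d^\ast\le w+r$ and apply
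\eqref{eq:line}.

The maps $z_l\mapsto z_l+b$ with $b^{q_0}+b=0$ form the Galois group of
$X_l\to X_{l-1}$. This group acts freely on $A$, because $A$ is a union of split
fibers of that covering. It is abelian of order $q_0$, so it has a suitable
subgroup whenever $(r+1)\mid q_0$.

If $(r+1)\mid(q-1)$, take $\zeta\in\ff_q^\ast$ of order $r+1$ and let
$\nu=\zeta^{q_0+1}\in\ff_{q_0}$ be its norm. We extend
$\sigma:x_1\mapsto\zeta x_1$ up the tower. Suppose that $\sigma$ multiplies
$x_{i-1}$ by a constant $\xi$ of norm $\nu$. Then
$(\nu z_i)^{q_0}+\nu z_i=\sigma(x_{i-1})^{q_0+1}$, so $\sigma$ extends by
$z_i\mapsto\nu z_i$. It multiplies $x_i$ by $\nu/\xi=\xi^{q_0}$, which again has
norm $\nu$. The resulting automorphism of $X_l$ has order $r+1$. The group it
generates acts freely on $A$, as its action on $x_1$ shows.
\end{IEEEproof}

The two families in \cite{BTV15} have $r=q_0-1$ and $r=q_0$, and both localities
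are covered. The proof computes neither the degree of an auxiliary function nor
the genus of a second tower.

\subsection{Asymptotic bounds}
\begin{proposition}\label{prop:asym}
Let $r+1\ge2$ divide $\sqrt q$ or $q-1$, and let $0<\delta<1$. There is a
sequence of $q$-ary linear codes of growing length, locality $r$ and relative
distance at least $\delta$ whose asymptotic rate satisfies
\begin{equation}\label{eq:asym}
  R\ge\frac r{r+1}\Big(1-\delta-\frac1{\sqrt q-1}\Big).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Take $w=\lceil\delta n_l\rceil$ in Proposition~\ref{prop:GS} and let
$l\to\infty$.
\end{IEEEproof}

The asymptotic bounds of \cite{BTV15} have the same form, with $1/(\sqrt q-1)$
replaced by $3/(\sqrt q+1)$ for $r=\sqrt q-1$ and by $2\sqrt q/(q-1)$ for
$r=\sqrt q$. Both quantities are at least $1/(\sqrt q-1)$. Hence \eqref{eq:asym}
implies those bounds, and with them the improvement on the Gilbert-Varshamov
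bound found there. The corresponding terms $(\sqrt q+r)/(q-1)$ in \cite{BTV17}
and $(\sqrt q+r-1)/(q-\sqrt q)$ in \cite{LMX} are strictly larger than
$1/(\sqrt q-1)$ for $r\ge2$.

{\em Remark:} Ma and Xing \cite{MX} proved that
$R\ge\frac r{r+1}(1-\frac1{\sqrt q-1})-\delta$ is attainable for every $r$.
Liu, Ma, Wu and Xing \cite{LMWX} rederived this by appending parity symbols to
a Goppa code. Their argument needs no covering, and it remains the shorter route
if one wants only the two asymptotic inequalities of \cite{BTV15}. For the
localities in Proposition~\ref{prop:asym}, the bound \eqref{eq:asym} exceeds
theirs by $\delta/(r+1)$.

\section{Concluding remarks}
The right-hand side of \eqref{eq:asym} is the Tsfasman-Vl\u{a}du\c{t}-Zink bound
multiplied by $r/(r+1)$, just as \eqref{eq:sing} asymptotically multiplies the
Singleton bound by $r/(r+1)$. The restriction on $r$ comes only from the supply
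of coverings. By \eqref{eq:line}, the bound \eqref{eq:asym} holds for any $r$
that admits coverings of degree $r+1$ with $n\to\infty$ points in split fibers
and $n/g_X\to\sqrt q-1$. We do not know whether such coverings exist for every
$r$ and every square $q$.

\end{document}
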